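\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}

\title{Stochastic Schr\"odinger equations with fractional multiplicative noise of optimal spatial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-linear Schr\"odinger equations on $\R^n$ with a real multiplicative noise that is fractional in time and has Sobolev regularity $\sigma>-\frac12$ in space. For every Hurst index $H\in(0,1)$ and every dimension, we prove that the linear equation almost surely has an evolution operator on $H^s(\R^n)$, which satisfies the Strichartz estimates without loss, provided that
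$$\sigma>\max\big(|s|+1,\tfrac n2\big)-2H.$$
For $s\ge0$ and $(n,s)\neq(1,0)$, we show that this threshold cannot be lowered. The earlier existence theory required $H>\frac12$, $n\le3$ and $\sigma=s+4$. We deduce local well-posedness above the same threshold, global well-posedness in $L^2$ and, for a smoother noise, global well-posedness of the defocusing equation in $H^1$. The proof combines a change of phase, applied only to the non-resonant part of the noise, with a random matrix bound in Fourier restriction spaces.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{SSE}
\left\{
\begin{array}{l}
d\Psi=i\Delta\Psi\,dt-i\Psi\,dB^H_t-ig(\Psi)\,dt,\qquad t>0,\quad x\in\R^n,\quad n\ge1,\\
\Psi(0,\cdot)=\Psi_0,
\end{array}
\right.
\end{equation}
where $B^H$ is a real fractional Brownian motion of Hurst index $H\in(0,1)$ with values in $H^\sigma(\R^n)$, and $g$ is a non-linearity. The equation models paraxial waves in random media, with $H>\frac12$ corresponding to long-range correlations in the direction of propagation \cite{GP,P}. The noise stands for the limit of smooth real potentials, so the relevant solutions are limits of solutions with regularized noise. Our question is how small $\sigma$ and $H$ can be.

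The equation was first solved by Pinaud \cite{P}. For $n\le3$, $H>\frac12$, an integer $s\ge0$, and noise coefficients that are summable in $H^{s+4}$, he obtained a unique local pathwise solution in $H^s$ under a Lipschitz type hypothesis on $g$. The method is to multiply $\Psi$ by $e^{iB^H}$, which replaces the noise by the magnetic potential $-\nabla B^H$. It is noted in \cite{P} that the regularity assumption is probably not optimal, that Strichartz estimates are missing, and that the energy identity does not appear to give a global $H^1$ bound. Gomez and Pinaud \cite{GP} later derived the linear equation from a wave equation, for $H>\frac12$ and a class of smooth noises.

More is known for $H=\frac12$. It\^o calculus applies \cite{dBD}, and the recent $H^1$ theory of Sauerbrey and van Winden \cite{SvW} requires bounded coefficients whose gradients lie in a Lebesgue space. Barbu, R\"ockner and Zhang \cite{BRZ1,BRZ2} combined the change of phase with the estimates of \cite{MMT} to obtain a pathwise theory for all subcritical powers, and Zhang \cite{Z} treated the critical ones. Their linear estimates are not tied to the Brownian case, but they need smooth coefficients with pointwise decay at infinity. For rough coefficients, Chapouto, Li and Oh \cite{CLO} developed a pathwise method based on Young or rough integration and on random tensor estimates. They applied it to wave equations on tori with $H\ge\frac12$; see also \cite{CGLLO} and the companion works cited there.

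We prove that the linear theory in $H^s$, Strichartz estimates included, holds for all $H\in(0,1)$ when $\sigma>-\frac12$ exceeds
\begin{equation}\label{threshold}
\sigma_H(s):=\max\Big(|s|+1,\frac n2\Big)-2H.
\end{equation}
The value $\frac n2-2H$ comes from scaling. The other one comes from the resonant transfer of mass from low frequencies to a frequency $K$, which occurs at the rate $K^{2(1-2H-\sigma)}$. Both obstructions are shown to be real. No iterated integrals of the noise are needed, even for $H\le\frac14$.

A complete change of phase is too costly at this regularity. Consider a component of the noise with frequency $\nu$ in time and $K$ in space, acting on a wave of frequency $N$. As an electric potential it carries a factor $\nu$, and as a magnetic potential a factor $K\max(K,N)$. We therefore put in the phase only the components with $\nu>K^2$. For each $N$, we then convert the smoothest of them back into an electric potential. All remaining terms are perturbative in Bourgain's spaces. Probability enters through a single operator norm bound, which is linear in the noise.

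Several of these tools come from elsewhere. Frequency-localized changes of phase were used by Tao \cite{TaoBO}, and an exponential transform by Debussche and Weber \cite{DW} for spatial white noise. Our operator norm bound belongs to the family of random tensor estimates \cite{DNY,CLO}. We derive it from the non-commutative Khintchine inequality, as Black, Drogin and Hern\'andez \cite{BDH} did for time-independent random potentials.

Section \ref{prelim} collects notation and three lemmas, and section \ref{main} contains the results. Section \ref{secmag} is deterministic and treats the magnetic equation. The theorems are proved in section \ref{back}, and the auxiliary statements in the appendix.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Notation.} We write $W^{s,r}$ and $B^s_{r,2}$ for the Bessel potential and Besov spaces on $\R^n$, and $H^\infty=\bigcap_sH^s$. Recall that $B^s_{r,2}\subset W^{s,r}$ for $2\le r<\infty$. The inner products of $L^2(\R^n)$ and $L^2(\R^{1+n})$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$, antilinear in the first argument. A pair $(q,r)$ is admissible if $2\le q\le\infty$, $2\le r<\infty$ and $\frac2q+\frac nr=\frac n2$. We set $S(t)=e^{it\Delta}$ and $D=i\partial_t+\Delta$. For a smooth complex function $c(t,x)$,
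\begin{equation}\label{conj}
D(e^{-ic}w)=e^{-ic}\big(Dw+(\partial_tc)w-i[\Delta,c]w-(\nabla c)^2w\big),
\end{equation}
where $[\Delta,c]=2\nabla c\cdot\nabla+\Delta c$ and $(\nabla c)^2=\nabla c\cdot\nabla c$.

The indices $K,N,L,\nu$ run over $\{1,2,4,\dots\}$. The Littlewood--Paley projectors $P_K$ in $x$ have smooth real even symbols, supported in $K/2\le|\xi|\le2K$ (in $|\xi|\le2$ if $K=1$). Their analogues in $t$ are $\Theta_\nu$, and we write $B_{\nu,K}=\Theta_\nu P_KB$.

\medskip
\noindent\textbf{Fourier restriction spaces.} Let $(\tau,\xi)$ be dual to $(t,x)$, let $\lambda=\tau+|\xi|^2$, and set
$$\|u\|_{X^{s,\alpha}}=\|(1+|\xi|)^s(1+|\lambda|)^\alpha\hat u\|_{L^2}.$$
We denote by $\Pi_N$ the sharp Fourier projector on $N\le1+|\xi|<2N$. The projector $\Pi_{N,L}$ imposes in addition $L\le1+|\lambda|<2L$. The following facts are standard; see \cite[Section 2.6]{Tao}, and \cite{KT} for the endpoint. Here $0<\alpha<\frac12$, and $I$ is an interval with $|I|\le1$.
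\begin{itemize}
\item[(X1)] If $Dz=F$ on $I$ and $t'\in I$, then $z$ has an extension $\tilde z$ such that $\|\tilde z\|_{X^{0,1-\alpha}}\lesssim\|z(t')\|_{L^2}+\|\un_IF\|_{X^{0,-\alpha}}$.
\item[(X2)] $\|\un_Iz\|_{X^{0,\alpha}}\lesssim|I|^{(1-2\alpha)/4}\|z\|_{X^{0,1-\alpha}}$.
\item[(X3)] $\|z\|_{L^qL^r}\lesssim\|z\|_{X^{0,1-\alpha}}$ for admissible $(q,r)$. By interpolation with $X^{0,0}=L^2$, if $2\le r<\infty$ and $\frac n2-\frac nr<1$, then $\|z\|_{L^2(I,L^r)}\lesssim\|z\|_{X^{0,\alpha}}$ for $\alpha$ close enough to $\frac12$.
\end{itemize}

\noindent\textbf{Fractional Brownian motion.} Let $\beta$ and $(\beta_p)_{p\in\mathbb N}$ be independent two-sided standard fractional Brownian motions of index $H$. The noise is
\begin{equation}\label{noise}
B^H(t,x)=\sum_p\phi_p(x)\beta_p(t),\qquad\phi_p\text{ real},\qquad\|\phi\|_\sigma^2:=\sum_p\|\phi_p\|_{H^\sigma}^2<\infty.
\end{equation}
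The case $\sigma=0$ is that of a general trace class covariance on $L^2$. By Kolmogorov's criterion, $B^H$ is almost surely locally H\"older continuous in $H^\sigma$, with any exponent below $H$. The spectral representation of $\beta$ gives, for compactly supported $G$ and smooth $h$,
\begin{align}
\E\Big|\int G\beta\,dt\Big|^2&=c_H\int|\hat G(\tau)-\hat G(0)|^2|\tau|^{-1-2H}d\tau,\label{spec1}\\
\E\Big|\int_0^Th\,d\beta\Big|^2&=c_H\int\Big|\int_0^Te^{-it\tau}h(t)dt\Big|^2|\tau|^{1-2H}d\tau.\label{spec2}
\end{align}

\noindent\textbf{Gaussian series of operators.} Let $g_j$ be independent standard real Gaussian variables, and $A_j$ operators on a Hilbert space. For $2\le d<\infty$, the non-commutative Khintchine inequality \cite{LPP} reads, in the Schatten class $\mathfrak S_d$,
$$\E\Big\|\sum g_jA_j\Big\|_{\mathfrak S_d}\le C_d\Big\|\Big(\sum A_j^*A_j\Big)^{1/2}\Big\|_{\mathfrak S_d}+C_d\Big\|\Big(\sum A_jA_j^*\Big)^{1/2}\Big\|_{\mathfrak S_d}.$$
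If both sums on the right have operator norm at most $\mathsf v^2$, and $\sum\|A_j\|_{\mathfrak S_2}^2\le\mathsf h^2$, it follows that
\begin{equation}\label{nck}
\E\Big\|\sum g_jA_j\Big\|\le2C_d\,\mathsf v\,(\mathsf h/\mathsf v)^{2/d}.
\end{equation}

We end with three lemmas, proved in the appendix. Given $K,N_1,N_2$, let $N_-=\min(N_1,N_2)$, $N_+=\max(N_1,N_2)$, and
$$\Gamma(\Lambda)=N_-^{-\frac12}\min(K,N_-)^{\frac{n-1}2}\min(1,\Lambda/K^2)^\theta,\qquad\theta=\tfrac14\min(n-1,2).$$

\begin{lemma}\label{bil}
(i) Let $u=\Pi_{N_1}u$ and $v=\Pi_{N_2}v$ have Fourier supports in $|\lambda|\le L_1$ and $|\lambda|\le L_2$, for real numbers $L_1,L_2\ge1$. Then, for $\phi\in L^2(\R^n)$,
$$|\langle(P_K\phi)u,v\rangle|\lesssim\Gamma(L_1+L_2)\min(L_1,L_2)^{\frac12}\|P_K\phi\|_{L^2}\|u\|_{L^2}\|v\|_{L^2}.$$
(ii) Let $K\le N$ and $0<\alpha<\frac12$. Suppose that the spatial frequencies of $m(t,x)$ have modulus at most $2K$, and those of $u$ have modulus in $[N/16,16N]$. Then
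$$\|mu\|_{L^2}\lesssim K^{\frac n2}(KN)^{-\alpha}\|m\|_{L^2_xL^\infty_t}\|u\|_{X^{0,\alpha}}.$$
\end{lemma}

\begin{lemma}\label{prod}
If $2\le r_1\le r<\infty$ and $\varrho>\frac n2-\frac n{r_1}+\max(|s|,\frac nr)$, then
$\|mu\|_{B^s_{r_1,2}}\lesssim\|m\|_{H^\varrho}\|u\|_{B^s_{r,2}}$.
\end{lemma}

\begin{lemma}\label{cov}
For fixed $\zeta\in\calC_c^\infty(\R)$ and all $h\in L^2(\R)$, we have
$\E|\int\Theta_\nu(\zeta\beta)\,h\,dt|^2\lesssim\nu^{-1-2H}\|h\|_{L^2}^2$.
\end{lemma}

\section{Main results}\label{main}

Fix a real $\eta\in\calC^\infty_c(\R^{1+n})$ of integral one, supported in the unit ball. For integers $\ell\ge1$, let $\eta_\ell=\ell^{n+1}\eta(\ell\,\cdot)$ and $B^H_\ell=\eta_\ell*B^H$. Let $U_\ell(t,t')$ be the evolution operator of the equation $Du=(\partial_tB^H_\ell)u$, whose potential is smooth. For $T>0$ and $(q,r)$ admissible, we measure evolution operators by
$$\|U\|_{s,q,r}=\sup_{t'\in[0,T]}\ \sup_{\|f\|_{H^s}\le1}\|U(\cdot,t')f\|_{L^\infty(0,T,H^s)\cap L^q(0,T,W^{s,r})}.$$

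\begin{theorem}\label{th1}
Let $n\ge1$, $H\in(0,1)$ and $s\in\R$. Assume \eqref{noise} with $\sigma>\sigma_H(s)$ and $\sigma>-\frac12$. Then the following holds almost surely, for all $T>0$ and all admissible pairs $(q,r)$, $(\tilde q,\tilde r)$.

The sequence $U_\ell$ converges in the norm $\|\cdot\|_{s,q,r}$, and its limit $U$ does not depend on $\eta$. The family $U(t,t')$ is a strongly continuous evolution operator on $H^s$, is unitary on $L^2$, and satisfies for $t_0\in[0,T]$
\begin{align}
\|U(\cdot,t_0)f\|_{L^q(0,T,W^{s,r})}&\le C\|f\|_{H^s},\label{str1}\\
\Big\|\int_{t_0}^tU(t,t')F(t')dt'\Big\|_{L^q(t_0,T,W^{s,r})}&\le C\|F\|_{L^{\tilde q'}(t_0,T,W^{s,\tilde r'})}\qquad\text{if }(q,\tilde q)\ne(2,2),\label{str2}
\end{align}
with finite random constants $C$.
\end{theorem}

By a solution of \eqref{SSE} we mean a function, continuous in time with values in $H^s$, such that
\begin{equation}\label{duh}
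\Psi(t)=U(t,0)\Psi_0-i\int_0^tU(t,t')g(\Psi(t'))dt'.
\end{equation}
Replacing $U$ by $U_\ell$ gives the usual solution $\Psi_\ell$ of the equation with noise $B^H_\ell$. We consider the powers $g(\Psi)=\mu|\Psi|^{2\kappa}\Psi$ with $\mu=\pm1$ and $\kappa>0$. We also consider the following class, which is that of \cite{P} without the phase invariance.

\medskip
\textbf{G}: There is $s_1\in[0,s]$ such that, on the ball of $H^s$ of any radius $M$,
$$\|g(u)\|_{H^s}\le C_M\|u\|_{H^s},\qquad\|g(u)-g(v)\|_{H^{s_1}}\le C'_M\|u-v\|_{H^{s_1}}.$$

\begin{theorem}\label{th2}
Under the hypotheses of Theorem \ref{th1}, with $s\ge0$, the following holds almost surely for all $\Psi_0\in H^s$.
\begin{itemize}
\item[(a)] If $g$ satisfies \textbf{G}, there is a unique maximal solution $\Psi\in\calC^0([0,T^*),H^s)$. It is global if $g$ is globally Lipschitz on $H^s$. Its $L^2$ norm is conserved if $\Im(g(\Psi)\overline\Psi)=0$.
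\item[(b)] Let $s=0$, and let $g$ be a power with $\kappa<\frac2n$, or with $\kappa=\frac2n$ and $\mu=1$. There is a unique global solution in $\calC^0L^2\cap L^q_{\rm loc}L^r$, where $(q,r)$ is admissible and $r=2\kappa+2$.
\item[(c)] Let $s=1$, and let $g$ be a power with $(n-2)\kappa<2$, or with $(n,\kappa)=(3,2)$. There is a unique maximal solution in $\calC^0H^1\cap L^q_{\rm loc}W^{1,r}$, where $(q,r)$ is admissible and $r=2\kappa+2$, respectively $r=\frac{30}{13}$. It is global if $g$ is as in (b), or if
\begin{equation}\label{glob}
\mu=1\qquad\text{and}\qquad\sigma>\max\big(1,\tfrac n2\big)+2-2H.
\end{equation}
\end{itemize}
In (b) and (c), the $L^2$ norm is conserved, and $\Psi_\ell\to\Psi$ in $\calC^0([0,T'],L^2)$ for every $T'$ below the existence time. In (a), this convergence holds for some $T'>0$.
\end{theorem}

For example, when $n\le3$ and $s\ge1$, part (a) asks for $\sigma>s+1-2H$ in place of $\sigma=s+4$. For $H>\frac12$, the noise may thus be rougher than the solution. When $n\le3$ and $H>\frac34$, part (b) applies to every trace class covariance. The next theorem shows that \eqref{threshold} is the right exponent.

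\begin{theorem}\label{th3}
Let $H\in(0,1)$ and $s\ge0$, with $(n,s)\ne(1,0)$ and $\sigma_H(s)>-\frac12$. Let $\sigma<\sigma_H(s)$, $T>0$, and let $(q,r)$ be admissible with $q<\infty$. For all $\phi$ in a dense $G_\delta$ subset of the real space $H^\sigma$, the noise $B^H=\phi\beta$ satisfies
$$\sup_\ell\|U_\ell\|_{s,q,r}=\infty\qquad\text{almost surely}.$$
\end{theorem}

\begin{remark}\label{remweak}
Under the hypotheses of \cite{P}, our solution is the one constructed there. More generally, let $H>\frac12$ and $s\ge1$ in Theorem \ref{th2}(a). Then $\Psi\in\calC^0([0,T],H^s)$ satisfies \eqref{duh} if and only if it belongs to $\calC^{0,\vartheta}([0,T],H^{s-2\vartheta})$ for all $\vartheta\in(0,H)$ and
\begin{equation}\label{weak}
(\Psi(t),v(t))-(\Psi_0,v(0))=\int_0^t\big[(\Psi,\partial_tv-i\Delta v)+i(g(\Psi),v)\big]dt'+i\int_0^t(\Psi,v\,dB^H)
\end{equation}
for all $v\in\calC^1([0,T],H^{s+2})$. The last term is a Young integral. Both claims are proved in the appendix.
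\end{remark}

\begin{remark}
The restriction $\sigma>-\frac12$ is void for trace class covariances. It also follows from $\sigma>\sigma_H(s)$ if $n\ge3$, or $|s|\ge\frac12$, or $H\le\frac34$. We do not settle the endpoint $\sigma=\sigma_H(s)$, nor optimality for $(n,s)=(1,0)$. Condition \eqref{glob} is not claimed to be optimal, and for $H=\frac12$ the It\^o theory of \cite{SvW} needs fewer derivatives for global existence. As in \cite{P}, noises that are stationary in $x$ are not covered.
\end{remark}

\section{Estimates for the magnetic Schr\"odinger equation}\label{secmag}

We define a norm on deterministic noises $B$ and show that it controls the evolution operator $U^B$ of $Du=(\partial_tB)u$. We allow $B$ to be complex, so that continuity in $B$ will follow from analyticity.

\subsection{A norm on the noise}

With $H,s,\sigma$ as in Theorem \ref{th1}, set
$$\delta=\tfrac14\min\big(H,\ \sigma-\sigma_H(s),\ \sigma+\tfrac12\big),\qquad\frac n{r_0}=\max\big(0,\tfrac n2-1\big)+\delta.$$
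For $0<\eps\le\delta/200$, let
$$\alpha=\tfrac12-\eps,\qquad\gamma=H-\eps,\qquad\rho=\sigma+2H-3\eps.$$
We take $\eps$ so small that the second estimate in (X3) holds for $r_0$ and $\alpha$. Then
\begin{equation}\label{param}
\rho\ge\max\big(|s|+1,\tfrac n2\big)+2\delta,\qquad\rho-2\gamma=\sigma-\eps\ge-\tfrac12+2\delta,\qquad\delta\le\min\big(\gamma,\tfrac14\big).
\end{equation}
The index $s$ enters the estimates only through \eqref{param}, so they hold with the same parameters at all regularities between $-|s|$ and $|s|$.

Writing $\Lambda=\max(\nu,L_1,L_2)$, we define for a function $m(t,x)$
$$[m]_{\nu,K}=\|m\|_{L^2_xL^\infty_t}+\sup_{N_1,N_2,L_1,L_2}\frac{\|\Pi_{N_2,L_2}\,m\,\Pi_{N_1,L_1}\|_{L^2\to L^2}}{(N_+\Lambda)^\eps\,\Gamma(\Lambda)\,(L_1L_2/\Lambda)^{1/2}},$$
and then
$$\|B\|_\calN=\sum_{\nu,K}a_{\nu,K},\qquad a_{\nu,K}=K^\rho(\nu/K^2)^\gamma[B_{\nu,K}]_{\nu,K}.$$
Each of the two terms of $[\cdot]=[\cdot]_{\nu,K}$ is invariant under space-time translations. Convolution with an integrable kernel therefore multiplies it by at most the $L^1$ norm of the kernel. For $m=B_{\nu,K}$, this gives
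\begin{equation}\label{bern}
[\partial_tm]\lesssim\nu[m],\qquad[\nabla^jm]\lesssim K^j[m],\qquad[\eta_\ell*m-m]\lesssim\min\Big(1,\frac{\nu+K}\ell\Big)[m].
\end{equation}

For the rest of this section, $B\in\calC_c^\infty(\R,H^\infty)$ and $\|B\|_\calN\le M$. Constants $C_M$ depend on $B$ only through $M$. We split $\partial_tB=\partial_tb+V$, with
$$b=\sum_{\nu>K^2}B_{\nu,K},\qquad V=\sum_{\nu\le K^2}\partial_tB_{\nu,K}.$$
The definition of the norm gives
\begin{equation}\label{bV}
\|b\|_{L^\infty H^\rho}+\|V\|_{L^\infty H^{\rho-2}}\lesssim M.
\end{equation}
By \eqref{conj}, $u$ solves $Du=(\partial_tB)u$ if and only if $w=e^{ib}u$ solves the magnetic equation
\begin{equation}\label{mag}
Dw=Vw+i[\Delta,b]w+(\nabla b)^2w.
\end{equation}

\subsection{Estimates on the potentials}

Let $A_{\nu,K}=\partial_tB_{\nu,K}$ if $\nu\le K^2$, and $A_{\nu,K}=i[\Delta,B_{\nu,K}]$ if $\nu>K^2$. Thus $V+i[\Delta,b]=\sum A_{\nu,K}$.

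\begin{lemma}\label{pieces}
For all $N_1,N_2,\nu,K$,
$$\Big(\frac{N_+}{N_-}\Big)^{|s|}\|\Pi_{N_2}A_{\nu,K}\Pi_{N_1}\|_{X^{0,\alpha}\to X^{0,-\alpha}}\lesssim a_{\nu,K}N_+^{9\eps}
\begin{cases}N_+^{-\delta}&\text{if }\nu\le K^2,\\ \nu^{-\delta}&\text{if }\nu>K^2.\end{cases}$$
\end{lemma}

\begin{proof}
The block $\Pi_{N_2,L_2}A_{\nu,K}\Pi_{N_1,L_1}$ vanishes unless $K\lesssim N_+$. If $N_+\ge16N_-$, it vanishes unless $K\sim N_+$ and $\Lambda\gtrsim K^2$, because the values of $|\xi|^2$ on its two sides differ by at least $N_+^2/2$. Let
$$G=(N_+/N_-)^{|s|}N_-^{-\frac12}\min(K,N_-)^{\frac{n-1}2}.$$
For non-zero blocks, \eqref{param} implies
\begin{equation}\label{key}
K^{-\rho}(KN_+)^{\frac12}G\lesssim K^{-2\delta}.
\end{equation}
Indeed, the left side is $O(K^{n/2-\rho})$ if $N_+\le8N_-$, and $O(K^{1+|s|-\rho}N_-^{n/2-1-|s|})$ otherwise.

Let $m=B_{\nu,K}$. The blocks of $A_{\nu,K}$ obey the bound that $[m]_{\nu,K}$ gives for the blocks of $m$, multiplied by $O(\mathfrak s)$, where
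$$\mathfrak s=\nu\quad\text{if }\nu\le K^2,\qquad\mathfrak s=\min(KN_+,\Lambda)\quad\text{if }\nu>K^2.$$
This follows from \eqref{bern} and, in the second case, from the two expressions
$$[\Delta,m]=2\nabla m\cdot\nabla+\Delta m=Dm-mD-i\partial_tm,$$
where $Dm$ and $mD$ are compositions of operators. We now sum the blocks, using $(L_1L_2)^{1/2-\alpha}\le\Lambda^{2\eps}$ and $\sum_{L_1,L_2}\Lambda^{-\eps}\lesssim1$. The quantity to be estimated is then at most a constant times
$$a_{\nu,K}N_+^\eps K^{-\rho}G\,\sup_\Lambda Y,\qquad Y=\mathfrak s\,(K^2/\nu)^\gamma\Lambda^{4\eps-\frac12}\min(1,\Lambda/K^2)^\theta,$$
the supremum being over non-zero blocks.

If $\nu>K^2$, then $Y\le(K^2/\nu)^\gamma(KN_+)^{1/2+4\eps}$. The claim follows from \eqref{key} and $(K^2/\nu)^\gamma K^{-2\delta}\le\nu^{-\delta}$.

Let $\nu\le K^2$. For $\Lambda\gtrsim K^2$ we have $Y\lesssim K^{1+8\eps}$. For $\Lambda\le K^2$, the inequality $\nu\le\Lambda$ gives
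$$Y\le K^{1+8\eps}(\Lambda/K^2)^{\frac12+\theta-\gamma}.$$
Hence $Y\lesssim K^{1+8\eps}$ unless $N_+\le8N_-$ and $\gamma>\frac12+\theta$. Outside this case, \eqref{key} yields
\begin{equation}\label{elec}
K^{-\rho}GY\lesssim K^{8\eps-2\delta}(K/N_+)^{\frac12}\lesssim N_+^{8\eps-2\delta}.
\end{equation}
In the remaining case $n\le2$, so that $2\theta=\frac{n-1}2$. Since $\Lambda\ge1$, we have $Y\lesssim K^{8\eps+2\gamma-2\theta}$, and so $K^{-\rho}GY\lesssim K^{8\eps+2\gamma-\rho}N_+^{-1/2}$. The second inequality in \eqref{param} gives \eqref{elec} again.
\end{proof}

The lemma gains nothing for magnetic terms whose time frequency $\nu$ is very small compared with $N_+$. We remove these terms with a second phase,
$$c_N=\sum_{K^2<\nu\le N^{1/10}}B_{\nu,K}.$$
It vanishes for $N<2^{10}$, and its spatial frequencies have modulus at most $2N^{1/20}$. Its terms satisfy
\begin{equation}\label{cN}
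\|B_{\nu,K}\|_{L^\infty}\lesssim K^{\frac n2}\|B_{\nu,K}\|_{L^2_xL^\infty_t}\le a_{\nu,K}.
\end{equation}
In particular $\|c_N\|_{L^\infty}\lesssim M$.

\begin{lemma}\label{second}
Let $N\ge2^{10}$, and let the spatial frequencies of $u$ have modulus in $[N/4,4N]$. Then
\begin{gather}
\|(\partial_tc_N)u\|_{L^2}+\|(\nabla c_N)^2u\|_{L^2}+\|[P_N,[\Delta,c_N]]u\|_{L^2}\le C_M\|u\|_{X^{0,\alpha}},\label{low}\\
\|e^{-ic}u\|_{X^{0,-\alpha}}\le C_M\|u\|_{X^{0,-\alpha}}\qquad\text{for }c\in\{c_N,\overline{c_N}\}.\label{mult}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{bil}(ii), \eqref{bern} and \eqref{cN}, the first two terms of \eqref{low} are at most $C_MN^{1/10-\alpha}\|u\|_{X^{0,\alpha}}$. If $p_N$ is the convolution kernel of $P_N$, then
$$\|[P_N,m]v\|_{L^2}\le\int|p_N(y)|\,\|(m-m(\cdot,\cdot+y))v\|_{L^2}\,dy,\qquad\int|y||p_N(y)|dy\lesssim N^{-1}.$$
The commutator therefore gains a factor $K/N$ in Lemma \ref{bil}(ii). We apply this with $(m,v)=(\nabla B_{\nu,K},\nabla u)$ and $(\Delta B_{\nu,K},u)$. Since $K^2\le N^{1/10}$, the third term has the same bound as the first two.

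For \eqref{mult}, we start with a general observation. Suppose that multiplication by a bounded function $m$ shifts $\lambda$ by at most $R\ge1$ on the Fourier support of $v$. Split $v=v'+v''$, where $v'$ is the part with $|\lambda|\le4R$. On $v''$, the multiplication preserves the size of $\lambda$ up to a factor two. By almost orthogonality,
$$\|mv''\|_{X^{0,\pm\alpha}}\lesssim\|m\|_{L^\infty}\|v\|_{X^{0,\pm\alpha}}.$$
For the other part,
$$\|mv'\|_{X^{0,\alpha}}\lesssim R^\alpha\|mv'\|_{L^2},\qquad\|mv'\|_{X^{0,-\alpha}}\lesssim R^\alpha\|m\|_{L^\infty}\|v\|_{X^{0,-\alpha}}.$$

Let $m$ be one of the terms of $c$, and let $v$ have frequencies in $[N/16,16N]$. We can take $R=CKN$, and the factor $R^\alpha$ is compensated by Lemma \ref{bil}(ii). Summing with \eqref{cN}, we find $\|cv\|_{X^{0,\alpha}}\le CM\|v\|_{X^{0,\alpha}}$. By duality, the same bound holds in $X^{0,-\alpha}$ when $v$ has frequencies in $[N/8,8N]$.

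For $j\le N^{1/2}$, the frequencies of $c^ju$ stay in $[N/8,8N]$, so that $\|c^ju\|_{X^{0,-\alpha}}\le(CM)^j\|u\|_{X^{0,-\alpha}}$. For $j>N^{1/2}$, the observation applies to $m=c^j$ with $R=Cj^4$, and gives $\|c^ju\|_{X^{0,-\alpha}}\lesssim j^2(CM)^j\|u\|_{X^{0,-\alpha}}$. Summing the exponential series proves \eqref{mult}.
\end{proof}

\subsection{Bounds on the evolution operator}

\begin{proposition}\label{det}
Let $T>0$ and let $(q,r)$ be admissible. If $B,B'\in\calC_c^\infty(\R,H^\infty)$ have $\calN$ norm at most $M$, then
$$\|U^B\|_{s,q,r}\le C_M,\qquad\|U^B-U^{B'}\|_{s,q,r}\le C_M\|B-B'\|_\calN.$$
\end{proposition}

\begin{proof}
By density, it suffices to consider $u=U^B(\cdot,t')f$ with $f\in H^\infty$. Let $w=e^{ib}u$. Let $I\ni t'$ be an interval with $|I|\le1$, and $w_I=\un_Iw$. The norm $\|w_I\|_{X^{s,\alpha}}$ is finite because $w$ is smooth and $\alpha<\frac12$.

\textit{Step 1: the equation at frequency $N$.} Set $z_N=e^{-ic_N}P_Nw$. By \eqref{conj} and \eqref{mag}, $\un_IDz_N=e^{-ic_N}F_N$, where
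\begin{align*}
F_N={}&P_N\big(V+i[\Delta,b-c_N]\big)w_I+P_N\big((\nabla b)^2w_I\big)\\
&+i[P_N,[\Delta,c_N]]w_I+\big(\partial_tc_N-(\nabla c_N)^2\big)P_Nw_I.
\end{align*}
We claim that
\begin{equation}\label{FN}
\sum_NN^{2s}\|F_N\|_{X^{0,-\alpha}}^2\le C_M\|w_I\|_{X^{s,\alpha}}^2.
\end{equation}

For the first term, write $w_I=\sum\Pi_{N_1}w_I$ and use Lemma \ref{pieces} with $N_2\sim N$. The magnetic pieces that occur have $\nu>\max(K^2,N^{1/10})$. Since $N_+\sim N$ or $N_+\sim K$, they satisfy $\nu\gtrsim N_+^{1/10}$. As $9\eps-\delta/10\le-\delta/20$, the norm of this term, multiplied by $N^s$, is at most
$$CM\sum_{N_1}\max(N,N_1)^{-\delta/20}N_1^s\|\Pi_{N_1}w_I\|_{X^{0,\alpha}}\lesssim MN^{-\delta/40}\|w_I\|_{X^{s,\alpha}}.$$

For the second term, note that $\rho-1>\max(|s|,n/r_0)$. Lemma \ref{prod}, \eqref{bV} and (X3) give
$$\|v\nabla b\|_{L^2(I,H^{\pm s})}\lesssim M\|v\|_{L^2(I,B^{\pm s}_{r_0,2})}\lesssim M\|v\|_{X^{\pm s,\alpha}},$$
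and likewise for $\overline b$. By duality, $\|(\nabla b)^2w_I\|_{X^{s,-\alpha}}\lesssim M^2\|w_I\|_{X^{s,\alpha}}$.

The last two terms vanish for $N<2^{10}$. Otherwise they involve only the frequencies of $w_I$ in $[N/4,4N]$, and \eqref{low} applies. This proves \eqref{FN}.

\textit{Step 2: closing the estimate.} When $c_N\neq0$, the frequencies of $F_N$ lie in $[N/4,4N]$. By (X1), \eqref{mult} and \eqref{FN}, the restrictions of the $z_N$ to $I$ have extensions such that
$$Z:=\Big(\sum_NN^{2s}\|\tilde z_N\|^2_{X^{0,1-\alpha}}\Big)^{\frac12}\le C_M\big(\|w(t')\|_{H^s}+\|w_I\|_{X^{s,\alpha}}\big).$$
Moreover $\langle P_Nw_I,v\rangle=\langle\un_I\tilde z_N,e^{-i\overline{c_N}}v\rangle$. When $c_N\ne0$, it is enough to test against $v$ with frequencies in $[N/4,4N]$. Hence \eqref{mult} and (X2) give
$$\|w_I\|_{X^{s,\alpha}}\le C_M|I|^{\eps/2}Z.$$
If $|I|$ is small in terms of $M$, we conclude that $Z\le C_M\|w(t')\|_{H^s}$. Since $|P_Nw|\le C_M|\tilde z_N|$ on $I$, Minkowski's inequality and (X3) yield
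$$\|w\|_{L^\infty(I,H^s)}+\|w\|_{L^q(I,B^s_{r,2})}\le C_M\|w(t')\|_{H^s}.$$
Iteration extends this to $[0,T]$. For admissible pairs $\frac n2-\frac nr\le1$, so Lemma \ref{prod} applies with $r_1=r$ and $\varrho=\rho$. Multiplication by $b(t)$, and hence by $e^{\pm ib(t)}$, is thus bounded by $C_M$ on $B^s_{r,2}$ and on $H^s$. The first estimate follows.

\textit{Step 3: dependence on the noise.} Let $\mathfrak d=\|B-B'\|_\calN$. By the first estimate, we may assume $0<\mathfrak d\le\frac12$. The map $z\mapsto U^{B+z(B'-B)/\mathfrak d}$ is entire for the norm $\|\cdot\|_{s,q,r}$, since the Dyson series converges for smooth potentials. It is bounded by $C_{M+1}$ on the unit disc. Cauchy's inequality gives the second estimate.
\end{proof}

\section{Return to the stochastic equation}\label{back}

Fix $T>0$ and a real $\zeta\in\calC_c^\infty(\R)$ equal to one on $[-1,T+1]$.

\begin{proposition}\label{random}
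Under \eqref{noise}, $\E\|\zeta B^H\|_\calN\lesssim\|\phi\|_\sigma$.
\end{proposition}

\begin{proof}
Let $m=(\zeta B^H)_{\nu,K}$. For fixed $x$, the process $m(\cdot,x)$ has the law of $(\sum_p|P_K\phi_p(x)|^2)^{1/2}\Theta_\nu(\zeta\beta)$. The H\"older norm of $\zeta\beta$ of order $H-\eps/2$ is square integrable, so
\begin{equation}\label{sup}
\E\|m\|_{L^2_xL^\infty_t}\lesssim\nu^{-H+\eps/2}K^{-\sigma}\|\phi\|_\sigma.
\end{equation}

Write the Karhunen--Lo\`eve expansion $\Theta_\nu(\zeta\beta_p)=\sum_jg_{pj}\psi_j$ in $L^2(\R)$. The $g_{pj}$ are independent standard Gaussian variables. The $\psi_j$ are real, have Fourier support in $|\tau|\le2\nu$, and satisfy $\sum\|\psi_j\|_{L^2}^2\lesssim1$. By Lemma \ref{cov} and Plancherel's theorem,
\begin{equation}\label{psi}
\sum_j\Big|\int\hat\psi_j(\tau)h(\tau)d\tau\Big|^2\lesssim\nu^{-1-2H}\int_{|\tau|\le2\nu}|h(\tau)|^2d\tau.
\end{equation}
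We have $\Pi_{N_2,L_2}m\Pi_{N_1,L_1}=\sum g_{pj}A_{pj}$, with $A_{pj}=\Pi_{N_2,L_2}\psi_j(P_K\phi_p)\Pi_{N_1,L_1}$. We may assume $K\lesssim N_+$.

Let $u\in L^2$ and $G_p=\Pi_{N_2}((P_K\phi_p)\Pi_{N_1,L_1}u)$. In the Fourier variables $(\lambda,\xi)$, multiplication by $\psi_j$ is a convolution in $\lambda$. Hence \eqref{psi} gives
\begin{align*}
\sum_j\|A_{pj}u\|^2_{L^2}&\lesssim\nu^{-1-2H}\int_{|\lambda|\le2L_2}\int_{|\lambda'-\lambda|\le2\nu}\|\hat G_p(\lambda',\cdot)\|_{L^2}^2\,d\lambda'd\lambda\\
&\lesssim\nu^{-1-2H}\min(\nu,L_2)\,\|\un_{|\lambda|\le2(L_2+\nu)}\hat G_p\|_{L^2}^2.
\end{align*}
By Lemma \ref{bil}(i) and duality, the last squared norm is at most
$$C\,\Gamma(\Lambda)^2\min(L_1,\max(\nu,L_2))\|P_K\phi_p\|_{L^2}^2\|u\|_{L^2}^2.$$
We also have the identity
$$\min(\nu,L_2)\min(L_1,\max(\nu,L_2))=\nu L_1L_2/\Lambda.$$
Summing over $p$, we obtain $\|\sum A_{pj}^*A_{pj}\|\le\mathsf v^2$, where
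$$\mathsf v=C\|\phi\|_\sigma\,\nu^{-H}K^{-\sigma}\Gamma(\Lambda)(L_1L_2/\Lambda)^{\frac12}.$$
This expression is symmetric in the indices $1$ and $2$, so $\|\sum A_{pj}A_{pj}^*\|\le\mathsf v^2$ as well. The symbol of $\Pi_{N_1,L_1}$ is supported in a set of measure $O(L_1N_1^n)$. Therefore
$$\sum\|A_{pj}\|_{\mathfrak S_2}^2\lesssim L_1N_1^nK^{-2\sigma}\|\phi\|_\sigma^2\lesssim(N_+\Lambda)^{C(n)}\mathsf v^2.$$
Taking $d$ large in \eqref{nck}, we find $\E\|\sum g_{pj}A_{pj}\|\lesssim(N_+\Lambda)^{\eps/2}\mathsf v$.

We now bound the supremum in $[m]_{\nu,K}$ by a sum, and use that $(N_+\Lambda)^{-\eps/2}$ is summable over $N_1,N_2,L_1,L_2$. Thus $\E[m]_{\nu,K}$ also obeys the bound in \eqref{sup}. Finally $\E a_{\nu,K}\lesssim\nu^{-\eps/2}K^{-\eps}\|\phi\|_\sigma$, which is summable.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.} It suffices to treat integer $T$. On the almost sure event $\|\zeta B^H\|_\calN<\infty$, the functions $\eta_\ell*(\zeta B^H)$ converge to $\zeta B^H$ in the norm $\calN$, by \eqref{bern} and dominated convergence. They belong to $\calC_c^\infty(\R,H^\infty)$ and equal $B^H_\ell$ on $[0,T]$. By Proposition \ref{det}, $U_\ell$ converges at every regularity between $-|s|$ and $|s|$, and the limit does not depend on $\eta$. Strong continuity, unitarity, the composition law and \eqref{str1} pass to the limit.

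Next, $U(t,t')=U(t,0)U(t',0)^*$. Combining \eqref{str1} at regularity $s$ with the dual of \eqref{str1} at regularity $-s$ gives \eqref{str2} with the integral taken over all of $(t_0,T)$. Since $\tilde q'<q$, the Christ--Kiselev lemma \cite{CK} allows us to restrict it to $t'<t$. \qed

\medskip
For two evolution operators $U^1,U^2$, an interval $I\subset[0,T]$ and finitely many fixed exponents, let $\mathfrak d_I(U^1,U^2)$ be the sum of the best constants in \eqref{str1} and \eqref{str2} for $U^1-U^2$ on $I$. The argument just given, applied to the difference, shows that $\mathfrak d_{[0,T]}(U_\ell,U)\to0$. Duhamel's formula gives $\mathfrak d_I(U_\ell,S)\le C_\ell|I|$, where $S$ stands for $S(t-t')$. Consequently
\begin{equation}\label{short}
\mathfrak d_I(U,S)\to0\quad\text{as }|I|\to0,\text{ uniformly in }I\subset[0,T].
\end{equation}

\noindent\textbf{Proof of Theorem \ref{th2}.} We fix a sample for which the preceding estimates hold. They are uniform in $\ell$.

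\textit{Step 1: part (a).} Consider the functions in $\calC^0([0,T'],H^{s_1})$ that are bounded by a given large constant in $H^s$. They form a complete metric space, on which the right side of \eqref{duh} is a contraction for small $T'$. The fixed point is continuous in $H^s$, because $g(\Psi)\in L^\infty H^s$. The same estimates give uniqueness, the convergence of $\Psi_\ell$ on $[0,T']$, and continuation as long as the $H^s$ norm stays bounded. If $g$ is globally Lipschitz, Gronwall's lemma excludes blow-up. Finally, $U(0,t)\Psi(t)$ is absolutely continuous in $L^2$, and its squared norm has derivative $2\Im(\Psi,g(\Psi))$.

\textit{Step 2: local theory for powers.} We follow the deterministic arguments \cite{Caz,Kato}. In (c), when $(n-2)\kappa<2$,
\begin{align*}
\|g(u)\|_{L^{q'}(I,W^{1,r'})}&\lesssim|I|^{1-\frac2q}\|u\|_{L^\infty L^r}^{2\kappa}\|u\|_{L^qW^{1,r}},\\
\|g(u)-g(v)\|_{L^{q'}(I,L^{r'})}&\lesssim|I|^{1-\frac2q}\big(\|u\|_{L^\infty L^r}+\|v\|_{L^\infty L^r}\big)^{2\kappa}\|u-v\|_{L^qL^r}.
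\end{align*}
Since $H^1\subset L^r$, Theorem \ref{th1} gives a contraction on a ball of $L^\infty H^1\cap L^qW^{1,r}$, for the metric of $L^\infty L^2\cap L^qL^r$. The existence time depends on the data only through its $H^1$ norm. Now let $T'<T^*$. As long as $\|\Psi_\ell-\Psi\|_{L^\infty L^r}\le1$, the two estimates bound $\Psi_\ell$ in $H^1$ and give $\|\Psi_\ell-\Psi\|_{L^\infty L^2}\to0$. By interpolation the $L^r$ distance also tends to zero. A continuity argument gives existence and convergence of $\Psi_\ell$ on $[0,T']$.

In (b), let $\calX=L^qL^r$ and $\calX'=L^{q'}L^{r'}$. For $(n,\kappa)=(3,2)$, let $\calX=L^{10}W^{1,30/13}$ and $\calX'=L^2W^{1,6/5}$. In both cases, H\"older's and Sobolev's inequalities give
\begin{equation}\label{lip}
\|g(u)-g(v)\|_{\calX'(I)}\lesssim\big(\|u\|_{\calX(I)}+\|v\|_{\calX(I)}\big)^{2\kappa}\|u-v\|_{\calX(I)},
\end{equation}
with an extra factor $|I|^{1-n\kappa/2}$ in (b). Local existence and uniqueness follow, and the solution continues as long as its $\calX$ norm is finite.

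We also need a stability statement. Take $U^1,U^2$ among $S,U,U_\ell$. Let $v$ solve the equation associated with $U^2$ on $I=[t_0,t_1]$, with $\|v(t_0)\|_{H^s}+\|v\|_{\calX(I)}\le A$. If $\mathfrak d=\mathfrak d_I(U^1,U^2)$ is small in terms of $A$, then the solution $u$ associated with $U^1$, with the same data, exists on $I$, and
\begin{equation}\label{stab}
\|u-v\|_{\calX(I)\cap L^\infty(I,H^s)}\le C_A\mathfrak d.
\end{equation}
To see this, cut $I$ into $O_A(1)$ consecutive intervals $I_j$ on which $\|v\|_{\calX(I_j)}$ is below a small constant $c$. By \eqref{lip}, the numbers $e_j=\|u-v\|_{\calX(I_j)}$ satisfy
$$e_j\le C_A\mathfrak d+C\sum_{i\le j}(c+e_i)^{2\kappa}e_i.$$
Induction on $j$ and a continuity argument give \eqref{stab}. In particular $\Psi_\ell\to\Psi$ on compact subintervals of the lifespan.

In all cases, the conservation of the $L^2$ norm passes from $\Psi_\ell$ to $\Psi$. This proves (b) for $\kappa<\frac2n$, where the local time depends only on that norm.

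\textit{Step 3: the energy bound.} Assume \eqref{glob}, and take $\eps$ so small that $\rho>\max(1,\frac n2)+2$. Let $b$ and $V$ be the real functions associated with $\eta_\ell*(\zeta B^H)$. Then $w=e^{ib}\Psi_\ell$ solves \eqref{mag} with $g(w)$ added on the right. Let
$$\mathcal E=\int\Big(|w|^2+|\nabla w|^2+\frac{|w|^{2\kappa+2}}{\kappa+1}\Big)dx.$$
Integration by parts gives
\begin{align*}
\frac{d\mathcal E}{dt}={}&2\Im\int w\,\nabla(V+|\nabla b|^2)\cdot\nabla\overline w+2\Re\int w\,\nabla\Delta b\cdot\nabla\overline w\\
&+4\int\nabla^2b(\nabla w,\nabla\overline w)+\frac{2\kappa}{\kappa+1}\int\Delta b\,|w|^{2\kappa+2}.
\end{align*}
This is a combination of the energy, local momentum and local mass identities for $\Psi_\ell$. These hold in $\calC^0H^1\cap L^qW^{1,r}$ by the usual regularization, since the potential is smooth.

By \eqref{bV}, $\nabla^2b$ is bounded, and $\nabla V$, $\nabla|\nabla b|^2$, $\nabla\Delta b$ are bounded in $H^{\rho-3}$, uniformly in $\ell$. As $\rho-3>\max(0,\frac n2-1)$, multiplication by an element of $H^{\rho-3}$ maps $H^1$ to $L^2$. Hence $|d\mathcal E/dt|\le C\mathcal E$, and $\Psi_\ell$ is bounded in $H^1$ uniformly in $\ell$. By Step 2 and weak lower semicontinuity, $\Psi$ is bounded in $H^1$ on $[0,\min(T,T^*))$. This gives global existence when $(n-2)\kappa<2$.

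\textit{Step 4: critical powers.} As in \cite{Z}, we compare with the equation without noise. For $\mu=1$, its solutions are global, and their $\calX(\R)$ norms are bounded uniformly for data in bounded sets of $H^s$. This is due to Dodson \cite{Dod} for $s=0$, $\kappa=\frac2n$, and to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} for $s=1$, $(n,\kappa)=(3,2)$. Suppose that $T^*<T$. By Step 2 or Step 3, $\Psi$ is bounded in $H^s$ on $[0,T^*)$. By \eqref{short} and \eqref{stab}, it extends from any $t_0<T^*$ for a time independent of $t_0$, a contradiction.

It remains to treat (c) when $g$ is as in (b). The $L^qL^r$ norm is then finite on bounded intervals, and
$$\|g(u)\|_{L^{q'}W^{1,r'}}\lesssim\|u\|_{L^qL^r}^{2\kappa}\|u\|_{L^qW^{1,r}}.$$
Subdividing the time interval bounds the $H^1$ norm. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.} For a real Schwartz function $\phi$, let $U[\phi]$ be the operator of Theorem \ref{th1} for the noise $\phi\beta$. We first construct such functions $\phi_K$ with
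\begin{equation}\label{infl}
\|\phi_K\|_{H^\sigma}\to0,\qquad\|U[\phi_K]\|_{s,q,r}\to\infty\text{ in probability},\qquad\text{as }K\to\infty.
\end{equation}

\textit{Step 1: trapping, for $s\le\frac n2-1$.} Here $n\ge2$ and $\sigma<\frac n2-2H$. Increasing $\sigma$ if necessary, we assume $\sigma>-\frac n2$. Choose a real $\phi\in\calC_c^\infty$ such that $-\Delta+\phi$ has an eigenfunction $f\in H^\infty$, with eigenvalue $E_0$. Let $\phi_K=K^{2H}\phi(K\cdot)$. Then $\|\phi_K\|_{H^\sigma}\lesssim K^{2H+\sigma-n/2}\to0$.

Fix $R\ge1$. Consider on $[0,R]$ a smooth real noise $t\phi+c(t,x)$ with $\|c\|_{L^\infty W^{2,\infty}}\le1$. By \eqref{conj}, $e^{-ic}e^{-iE_0t}f$ solves the corresponding linear equation up to an error $O(\|c\|_{L^\infty W^{2,\infty}})$ in $L^2$. By unitarity, the solution $v$ with data $f$ satisfies
\begin{equation}\label{trap}
\sup_{0\le t\le R}\|v(t)-e^{-iE_0t}f\|_{L^2}\le CR\|c\|_{L^\infty W^{2,\infty}}.
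\end{equation}
This bound passes to the limit of regularized noises.

Let $t_j=jR/K^2$. Under the change of variables $(t,x)\mapsto(K^2(t-t_j),Kx)$, the noise $\phi_K\beta$ on $[t_j,t_{j+1}]$ becomes $\phi\,y_j$ on $[0,R]$, with
$$y_j(t)=K^{2H}\big(\beta(t_j+t/K^2)-\beta(t_j)\big).$$
The sequence of paths $(y_j)$ is Gaussian and stationary, and its law does not depend on $K$. Its correlations tend to zero, so it is ergodic. The support of the law of $y_0$ contains every continuous path vanishing at zero: by \eqref{spec1}, the only measures that annihilate $y_0$ almost surely are multiples of the Dirac mass at zero. Hence, with probability tending to one, there is $j$ with $t_{j+1}\le T$ for which $\sup_{t\le R}|y_j(t)-t|$ is below any prescribed positive number.

Choose $h$ with $\hat h\in\calC_c^\infty(\R^n\setminus\{0\})$ and $(f,h)\ne0$. For such $j$, \eqref{trap} shows that $u=U[\phi_K](\cdot,t_j)f(K\cdot)$ satisfies $|(u(t),h(K\cdot))|\ge\frac12|(f,h)|K^{-n}$ on $[t_j,t_{j+1}]$. By duality $\|u(t)\|_{W^{s,r}}\gtrsim K^{s-n/r}$ there, while $\|f(K\cdot)\|_{H^s}\lesssim K^{s-n/2}$. Therefore
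$$\|U[\phi_K]\|_{s,q,r}\gtrsim(R/K^2)^{\frac1q}K^{\frac n2-\frac nr}=R^{\frac1q}.$$
Since $R$ is arbitrary, \eqref{infl} follows.

\textit{Step 2: transfer to high frequencies, for $s>\max(0,\frac n2-1)$.} We isolate one term of an analytic expansion, in the spirit of \cite{BT}. Choose $s'$ with $\max(0,\frac n2-1)<s'<s$ and $\sigma_H(s')>\max(\sigma,-\frac12)$. Let $\delta'=(s-s')/4$ and $\sigma'=s'+1-2H+\delta'$. Let $\chi\ne0$ be a real Schwartz function with Fourier support in the unit ball. The functions
$$\psi_K=K^{-\sigma'}\chi\cos(Kx_1)$$
are bounded in $H^{\sigma'}$. Define $\calN$ with the parameters $(s',\sigma')$. By Proposition \ref{random}, the event $\|\zeta\psi_K\beta\|_\calN\le M$ has probability $1-O(1/M)$, uniformly in $K$. On this event, we apply Proposition \ref{det} and Cauchy's inequality to the regularizations of $z\zeta\psi_K\beta$, and let $\ell\to\infty$. For $0<z\le\frac12$, this gives
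$$\|U[z\psi_K](T,0)\chi-S(T)(\chi+zJ_K)\|_{H^{s'}}\le C_Mz^2,\qquad J_K=-i\int_0^TS(-t)\big(\psi_KS(t)\chi\big)d\beta(t).$$

The frequencies of $J_K$ lie within distance $2$ of $\pm Ke_1$. Let $G(t,\cdot)$ be the Fourier transform of $\chi S(t)\chi$. Near $Ke_1$,
$$\hat J_K(\xi)=-\frac i2K^{-\sigma'}\int_0^Te^{it|\xi|^2}G(t,\xi-Ke_1)d\beta(t).$$
We use \eqref{spec2} and keep only the range $|\tau-|\xi|^2|\le1$. For large $K$,
$$\E\|J_K\|_{H^{s'}}^2\gtrsim K^{2s'-2\sigma'+2-4H}\int_{\R^n}\int_{-1}^1\Big|\int_0^Te^{-it\tau}G(t,\xi)dt\Big|^2d\tau d\xi\gtrsim K^{-2\delta'}.$$
The double integral is positive by analyticity in $\tau$.

A centered Gaussian vector $J$ in a Hilbert space satisfies $\E e^{-a\|J\|^2}\le(1+2a\E\|J\|^2)^{-1/2}$ for $a>0$, as one sees by diagonalizing its covariance. Markov's inequality then gives $\P(\|J_K\|_{H^{s'}}\le K^{-\delta'}/M)\lesssim1/M$. Take $z=K^{-2\delta'}$ and $\phi_K=z\psi_K$, which tends to zero in $H^\sigma$. Projecting on $|\xi|\ge K/2$, we find with probability $1-O(1/M)$
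$$\|U[\phi_K](T,0)\chi\|_{H^s}\gtrsim K^{4\delta'}\big(M^{-1}K^{-3\delta'}-C_MK^{-4\delta'}\big).$$
Letting $K\to\infty$ and then $M\to\infty$ proves \eqref{infl}.

\textit{Step 3: a category argument.} For real $\phi\in H^\sigma$, let $Y(\phi)=\sup_\ell\|U_\ell\|_{s,q,r}$ for the noise $\phi\beta$. For integers $M\ge1$, let
$$\mathcal F_M=\{\phi:\ \P(Y(\phi)\le M)\ge1/M\}.$$
Suppose that $\phi^j\to\phi$ weakly in $H^\sigma$. For fixed $\ell$ and a fixed path, the potentials $\partial_tB^H_\ell$ and all their spatial derivatives converge pointwise and boundedly. The Dyson series then converge strongly in $H^s$. By Fatou's lemma, $Y(\phi)\le\liminf Y(\phi^j)$, and so $\P(Y(\phi)\le M)\ge\limsup\P(Y(\phi^j)\le M)$. Thus $\mathcal F_M$ is weakly sequentially closed. It is also invariant under translations in $x$.

Assume that $\mathcal F_M$ contains a ball of center $\phi_0$ and radius $r_1$. For $\|\phi\|_{H^\sigma}<r_1$ and $y\in\R^n$, it contains $\phi_0+\phi(\cdot-y)$, hence $\phi_0(\cdot+y)+\phi$. Letting $|y|\to\infty$, we see that it contains $\phi$. This contradicts \eqref{infl}, because $Y(\phi_K)\ge\|U[\phi_K]\|_{s,q,r}$. Each $\mathcal F_M$ is therefore closed with empty interior. By Baire's theorem, the complement of $\bigcup_M\mathcal F_M$ is the required set. \qed

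\section{Appendix}

\subsection{Proof of Lemma \ref{bil}}

(i) By symmetry, assume $L_1\le L_2$. Cut the $\xi$ space into cubes of side $K$. Each piece of $u$ interacts with boundedly many pieces of $v$, so we may suppose that the spatial frequencies of $u$ lie in one cube. Fix $\tau$, and $k$ in the support of the symbol of $P_K$. Let $E$ be the set of $\xi$ such that $(\tau,\xi)$ and $(\tau,\xi+k)$ satisfy the support conditions on $\hat u$ and $\hat v$. The Cauchy--Schwarz inequality in $\xi$, then in $k$ and $\tau$, gives
$$|\langle(P_K\phi)u,v\rangle|\lesssim\sup_{\tau,k}|E|^{\frac12}\|P_K\phi\|_{L^2}\|u\|_{L^2}\|v\|_{L^2}.$$
We compute $|E|$ in polar coordinates. The radii $R=|\xi|$ that occur satisfy $|\tau+R^2|\le L_1$ and $1+R\sim N_1$, so they form a set of measure $O(L_1/N_1)$. It suffices to show that $E$ meets each sphere $|\xi|=R$ in a set of area
\begin{equation}\label{area}
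O\big(\min(K,N_-)^{n-1}\min(1,L_2/K^2)^{2\theta}\big).
\end{equation}
The set $E$ lies in a ball of radius $O(\min(K,N_-))$. This proves \eqref{area} if $n=1$ or $L_2\ge K^2/100$.

Otherwise $|k|\ge K/2$, and $|2\xi\cdot k+|k|^2|\le2L_2$ on $E$. Thus $E$ lies in a slab of width $h=O(L_2/K)$ around the hyperplane $\xi\cdot k/|k|=-|k|/2$. In this slab $|\xi|,|\xi+k|\gtrsim K$, so $N_-\gtrsim K$ unless $E$ is empty. If $R\ge10K$, the sphere is uniformly transversal to the slab, and the area is $O(hK^{n-2})$. If $R\sim K$, we use that a spherical zone of height $h$ has area $O(hR^{n-2})$ for $n\ge3$ and $O(\sqrt{hR})$ for $n=2$. Each of these bounds implies \eqref{area}.

(ii) Suppose first that $\hat u$ is supported where $\xi$ belongs to a cube of side $K$ and $1+|\lambda|\sim L$. For fixed $\tau$, the section of this support has measure $O(\min(K^n,LK^{n-1}/N))$, as above. Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in $\xi$ give
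$$\|mu\|_{L^2}\le\|m\|_{L^2_xL^\infty_t}\|u\|_{L^\infty_xL^2_t}\lesssim K^{\frac n2}\min\Big(1,\frac L{KN}\Big)^{\frac12}\|m\|_{L^2_xL^\infty_t}\|u\|_{L^2}.$$
The contributions of different cubes are almost orthogonal. We conclude by summing over $L$, since $\sum_LL^{-\alpha}\min(1,L/(KN))^{1/2}\lesssim(KN)^{-\alpha}$. \qed

\subsection{Proof of Lemma \ref{prod}}

H\"older's and Bernstein's inequalities give
$$\|P_{N_2}(P_Km\,P_{N_1}u)\|_{L^{r_1}}\lesssim K^{\frac n2-\frac n{r_1}}\min(K,N_1,N_2)^{\frac nr}\|P_Km\|_{L^2}\|P_{N_1}u\|_{L^r}.$$
Indeed, if the minimum is $K$, we put $P_Km$ in $L^a$ with $\frac1a=\frac1{r_1}-\frac1r$. If it is $N_1$, we put $P_{N_1}u$ in $L^\infty$. If it is $N_2$, we first bound the product in $L^a$ with $\frac1a=\frac1{r_1}+\frac1r$.

For $N_1\sim N_2$, the sum over $K$ converges. Otherwise $K\sim N_+$, and after multiplication by $(N_2/N_1)^s$ the coefficient of $\|P_{N_1}u\|_{L^r}$ is at most $C\|m\|_{H^\varrho}N_+^{n/2-n/r_1+\max(|s|,n/r)-\varrho}$. This is summable over $N_1$ and $N_2$. \qed

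\subsection{Proof of Lemma \ref{cov}}

We apply \eqref{spec1} to $G=\zeta\Theta_\nu h$, and note that $\min(1,\tau^2)|\tau|^{-1-2H}$ is integrable. For $\nu\le8$, it suffices that $\hat G$ and $\hat G'$ are $O(\|h\|_{L^2})$. For $\nu\ge16$, the decay of $\hat\zeta$ gives $|\hat G|+|\hat G'|\lesssim\nu^{-3}\|h\|_{L^2}$ on $|\tau|\le\nu/4$. This region contributes $O(\nu^{-6}\|h\|_{L^2}^2)$. Its complement contributes $O(\nu^{-1-2H}\|G\|_{L^2}^2+|\hat G(0)|^2)$. \qed

\subsection{Proof of Remark \ref{remweak}}

Under the hypotheses of \cite{P}, let $\tilde U$ be the magnetic evolution operator constructed there. For $f\in H^2$, the function $\varphi=\tilde U(\cdot,t')f$ belongs to $\calC^0H^2\cap\calC^1L^2$. Since $B^H_\ell\to B^H$ in $\calC^0H^4$, \eqref{conj} shows that $e^{-iB^H_\ell}\varphi$ solves $Du=(\partial_tB^H_\ell)u$ up to an error that tends to zero in $L^\infty L^2$. By unitarity,
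$$U(t,t')=e^{-iB^H_t}\tilde U(t,t')e^{iB^H_{t'}}.$$
Thus \eqref{duh} is Duhamel's formula for the non-linear magnetic equation of \cite{P}, and the two solutions agree.

Now let $H>\frac12$ and $s\ge1$. We use that the product maps $H^{a_1}\times H^{a_2}$ to $H^{a_3}$ when $a_1+a_2>0$, $a_3\le\min(a_1,a_2)$ and $a_3<a_1+a_2-\frac n2$. Let $u=U_\ell(\cdot,t')f$ with $\|f\|_{H^s}\le1$, and let $w=e^{ib}u$ as in section \ref{secmag}. By \eqref{bV} and \eqref{mag}, $\partial_tw$ is bounded in $H^{s-2}$. Hence $w$ is bounded in $\calC^{0,\vartheta}H^{s-2\vartheta}$ for $\vartheta\le1$. For $\vartheta\le\gamma$, the norm $\calN$ also controls $b$ in $\calC^{0,\vartheta}H^{\rho-2\vartheta}$. It follows that $u=e^{-ib}w$ is bounded, uniformly in $\ell$ and $t'$, in
$$\mathcal Y_\vartheta=\calC^0H^s\cap\calC^{0,\vartheta}H^{s-2\vartheta}.$$
As $\eps$ is arbitrarily small, this holds for every $\vartheta<H$.

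For $\vartheta$ slightly larger than $1-H$, the product rule shows that $(u,v)\mapsto\overline uv$ maps $\mathcal Y_\vartheta\times\mathcal Y_\vartheta$ to $\calC^{0,\vartheta}H^{-\sigma}$. Choose $\vartheta'\in(1-\vartheta,H)$. The Young integral $\int(u,v\,dB)$ is then continuous on $\mathcal Y_\vartheta\times\mathcal Y_\vartheta\times\calC^{0,\vartheta'}H^\sigma$, and $B^H_\ell\to B^H$ in the last space.

Suppose that $\Psi$ satisfies \eqref{duh}. Replace $U$ by $U_\ell$ on the right side, keeping $g(\Psi)\in L^\infty H^s$ fixed. The resulting functions are bounded in all the spaces $\mathcal Y_\vartheta$, $\vartheta<H$, and converge to $\Psi$ in $\calC^0H^s$. By interpolation they converge in each $\mathcal Y_\vartheta$, and their weak formulations converge to \eqref{weak}.

Conversely, suppose that $\Psi$ has the stated regularity and satisfies \eqref{weak}. Taking $v=U_\ell(\cdot,t)h$ with $h\in H^\infty$ gives
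$$(\Psi(t),h)-(U_\ell(t,0)\Psi_0,h)=i\int_0^t\big(U_\ell(t,t')g(\Psi(t')),h\big)dt'+i\int_0^t\big(\Psi,v\,d(B^H-B^H_\ell)\big).$$
The last term tends to zero, since $v$ is bounded in $\mathcal Y_\vartheta$. The limit is \eqref{duh}. \qed

\end{document}
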